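\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{hypo}{Assumption}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Iterated logarithm law in a stable environment]{A short proof of the
iterated logarithm law for a diffusion in an asymptotically stable environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a diffusion whose potential is a two sided random walk attracted to
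a strictly stable law. Extending a result of Hu and Shi (1998), Singh (2007)
found the exact law of the iterated logarithm for the limsup of $X$. We give a
short self-contained proof of his theorem, including the Mittag-Leffler
expressions of the constant in the completely asymmetric case. Hitting times
are controlled by optional stopping, the lower bound comes from independent
blocks of the potential, and the constant is read off a positive eigenfunction.
\end{abstract}

\maketitle

\noindent{\bf Key words.} Diffusion in a random potential, stable process, law
of the iterated logarithm, Mittag-Leffler function.

\smallskip
\noindent{\bf MSC 2020.} 60K37, 60J60, 60G52, 60F15.

\section{Introduction}

Let $(\V_n)_{n\in\Z}$ have i.i.d.\ increments, with $\V_0=0$. Extend it to $\R$
by $\V_x=\V_{[x]}$, where $[x]$ is $x$ rounded towards zero. Given $\V$, let
$P_\V$ be the law of the diffusion $X$ started at $0$ with generator
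\[
\frac12\, e^{\V_x}\frac{d}{dx}\Big(e^{-\V_x}\frac{d}{dx}\Big).
\]
Averaging $P_\V$ over $\V$ gives the annealed probability $\PP$. Diffusions in a
random potential go back to Schumacher \cite{Sch} and Brox \cite{Brox}, and
limits in law for asymptotically stable potentials were obtained in
\cite{Sch,KTT}. The almost sure behavior was determined by Hu and Shi \cite{HS}
for potentials close to a Brownian motion, and then by Singh \cite{Singh} under
the following hypothesis, which we keep throughout.

\begin{hypo}\label{hyp}
For some positive constants $a(n)$, the variables $\V_n/a(n)$ converge in law to
$\St_1$, where $(\St_t)_{t\ge0}$ is a strictly stable L\'evy process of index
$\alpha\in(0,2]$ and $\St_1$ has a positive density on all of $\R$.
\end{hypo}

As usual, we take $a(\cdot)$ to be a continuous, strictly increasing function,
regularly varying with index $1/\alpha$. Its inverse $a^{-1}$ is regularly
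varying with index $\alpha$. We call $\St$ completely asymmetric if it has no
positive jumps or no negative jumps. Then $\alpha>1$, and we fix the
multiplicative constant in $a(\cdot)$ by requiring, respectively,
\[
\EE\, e^{\lambda\St_1}=e^{\lambda^\alpha}\qquad\text{or}\qquad
\EE\, e^{-\lambda\St_1}=e^{\lambda^\alpha}\qquad(\lambda\ge0).
\]
Let $E_\alpha(x)=\sum_{n\ge0}x^n/\Gamma(\alpha n+1)$ be the Mittag-Leffler
function. Denote by $-\rho_1(\alpha)$ and $-\rho_2(\alpha)$ the negative zeros
closest to the origin of $E_\alpha(x)$ and of
$\alpha xE_\alpha''(x)+(\alpha-1)E_\alpha'(x)$, respectively. Their existence
will come out of the proof. Our purpose is to give a short proof of Theorem~1 of
\cite{Singh}.

\begin{theo}[Singh]\label{main}
The limit
\[
K^\#=-\lim_{t\to\infty}\frac1t\log
\PP\Big(\sup_{0\le u\le v\le t}(\St_v-\St_u)\le1\Big)
\]
exists in $(0,\infty)$ and, $\PP$-almost surely,
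\[
\limsup_{t\to\infty}\frac{X_t}{a^{-1}(\log t)\,\log\log\log t}=\frac1{K^\#}.
\]
Moreover, $K^\#=\rho_1(\alpha)$ if $\St$ has no positive jumps, and
$K^\#=\rho_2(\alpha)$ if $\St$ has no negative jumps.
\end{theo}

The lower functions and the limit law of the running maximum, which are also
studied in \cite{Singh}, are not considered here.

The guiding idea is that of \cite{HS,Singh}: the diffusion travels unusually far
when the potential has no large rise on a long stretch to the right and has a
barrier on the left. We also keep from \cite[Section 2.2]{Singh} the block
decomposition of the potential and the use of a forced initial drop; block
arguments for small deviations go back to Mogul'skii \cite{Mog}. The proof is
shortened in three places.

First, the hitting times of $X$ are analyzed in \cite{Singh} with the Ray--Knight
theorems and estimates on Bessel processes, and the resulting error terms
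require large deviation bounds and the ladder variables of $\V$. We use instead
two inequalities, valid in each environment, which follow from optional
stopping. The martingales involved are classical. Their discrete versions were
used as Lyapunov functions in \cite{CMP,MW} and by Hryniv, Menshikov and Wade
\cite{HMW}. For walks on the half-line, the last paper obtains an upper bound
with $(\log\log t)^{2+\eps}$ in place of $\log\log\log t$, and a lower bound of
the right order without the sharp constant.

Second, the lower bound in \cite{Singh} uses correlation estimates, the
Kochen--Stone lemma and a zero-one law. We apply the ordinary Borel--Cantelli
lemma to disjoint blocks. The rest of the environment is handled by
decomposing according to the last good block, a variant of a lemma of Baum, Katz
and Stratton \cite{BKS}. As a result, convergence in law is all we need to know
about $\V$.

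Third, $K^\#$ is identified in \cite{Singh} by locating the first pole of a
Laplace transform, which is derived from Bertoin's exit formulas \cite{Ber} and
is also contained in Pistorius \cite{Pis}. We bound the survival probability
directly with a positive eigenfunction. The eigenfunctions are the scale
functions of \cite{Ber,Pis} at the parameter $-1$, but no result on scale
functions is used. When there are no positive jumps, Patie and Simon \cite{PS}
used the analogous martingale with a positive parameter to recover the Laplace
transform.

Section \ref{s2} contains the estimates on $\V$ and $\St$ and the computation of
$K^\#$. Section \ref{s3} gives the two inequalities for $X$. The theorem is
proved in Section \ref{s4}, and Section \ref{s5} collects some remarks.

\section{Fluctuations of the potential}\label{s2}

\subsection{Notation and functional convergence}\label{s21}
For a path $Z$, let $\overline Z_v$, $\underline Z_v$ and $Z^*_v$ be the supremum
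of $Z$, the infimum of $Z$ and the supremum of $|Z|$ on the closed interval
between $0$ and $v$, where $v$ may be negative. The largest rise of $Z$ on
$[u,v]$ is
\[
Z^\#_{[u,v]}=\sup_{u\le y\le z\le v}(Z_z-Z_y),\qquad Z^\#_v=Z^\#_{[0,v]}.
\]
By Skorokhod's theorem \cite{Sko}, for each $T>0$, both processes
\[
\big(\V_{mt}/a(m)\big)_{0\le t\le T}\qquad\text{and}\qquad
\big(-\V_{-mt}/a(m)\big)_{0\le t\le T}
\]
converge in law to $(\St_t)_{0\le t\le T}$ in the $J_1$ topology as
$m\to\infty$. The functionals $Z_T$, $\overline Z_T$, $\underline Z_T$, $Z^*_T$
and $Z^\#_T$ are continuous for this topology, since they are invariant under
time changes and Lipschitz for the uniform norm. So the portmanteau theorem
applies to the open and closed sets that they define.

By scaling, $\PP(\St_{1/n}>0\text{ i.o.})\ge\PP(\St_1>0)>0$, and similarly for
$-\St$. Blumenthal's zero-one law therefore gives
\begin{equation}\label{reg}
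\underline\St_t<0<\overline\St_t\qquad\text{a.s., for every }t>0.
\end{equation}

\subsection{Long stretches without a large rise}
Let $p(t)=\PP(\St^\#_t\le1)$. This function is non-increasing, and
$p(s+t)\le p(s)p(t)$ by independence of the increments. Hence
$K^\#=-\lim_{t\to\infty} t^{-1}\log p(t)$ exists, and
$K^\#\ge-\log p(1)\ge-\log\PP(\St_1\le1)>0$. For lower bounds we need a
property of paths that survives concatenation.

\begin{defi}
A path $Z$ is an $(\eps,r)$-descent on $[u,v]$ if
\[
Z_v<Z_u,\qquad \sup_{[u,v]}Z<Z_u+\eps,\qquad Z^\#_{[u,v]}<r.
\]
\end{defi}

\begin{lemm}\label{glue}
Let $u_0<\dots<u_N$. If $Z$ is an $(\eps,r)$-descent on each $[u_{i-1},u_i]$,
then it is an $(\eps,r+\eps)$-descent on $[u_0,u_N]$.
\end{lemm}

\begin{proof}
The values $Z_{u_i}$ decrease, which gives the first two conditions. If
$y\in[u_{i-1},u_i]$ and $z\in[u_j,u_{j+1}]$ with $i\le j$, write
\[
Z_z-Z_y=(Z_{u_i}-Z_y)+(Z_{u_j}-Z_{u_i})+(Z_z-Z_{u_j}).
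\]
The suprema of the three terms are less than $r$, at most $0$, and less than
$\eps$.
\end{proof}

\begin{prop}\label{small}
The constant $K^\#$ is finite, and the following hold.
\begin{enumerate}
\item[(i)] If $0<\kappa<K^\#$, there is an integer $T\ge1$ such that, for all
large integers $m$ and all $N\ge1$,
\[
\PP\big(\V^\#_{NTm}\le a(m)\big)\le e^{-\kappa NT}.
\]
\item[(ii)] If $\kappa>K^\#$ and $\eps>0$, there is an integer $T\ge1$ such
that, for all large integers $m$ and all $N\ge1$,
\[
\PP\big(\V\text{ is an }(\eps a(m),(1+3\eps)a(m))\text{-descent on }[0,NTm]\big)
\ge e^{-\kappa NT}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eps>0$. The probability $\PP(\St_s<0)$ is positive and does not depend on
$s>0$, while $\St^\#_s\to0$ as $s\downarrow0$. So there are $s,\eta>0$ with
\[
c:=\PP(\St^\#_s<\eps,\ \St_s<-\eta)>0.
\]
On this event $\St$ is an $(\eps,\eps)$-descent on $[0,s]$. By Lemma \ref{glue},
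for every $j\ge1$,
\begin{equation}\label{drop}
\PP\big(\St\text{ is an }(\eps,2\eps)\text{-descent on }[0,js],\
\St_{js}<-j\eta\big)\ge c^j.
\end{equation}
With $\eps=1/2$ this gives $p(js)\ge c^j$, so $K^\#<\infty$.

(i) Choose an integer $T$ with $p(T)<e^{-\kappa T}$. The set $\{Z^\#_T\le1\}$ is
closed, so the inequality holds for $N=1$ and large $m$. For general $N$, cut
$[0,NTm]$ into $N$ blocks of length $Tm$ and use independence.

(ii) Fix $j\ge1/\eta$ and let $T>js$. Suppose that the event in \eqref{drop}
occurs and that $\St^\#_{[js,T]}\le1$. Then $\St_{js}<-1$, so
$\sup_{[js,T]}\St<0$, and $\St$ is an $(\eps,1+2\eps)$-descent on $[0,T]$. This
has probability at least $c^jp(T)$, which exceeds $e^{-\kappa T}$ if the integer
$T$ is large enough. Being such a descent is an open condition. Hence, for large
$m$, the walk $\V$ is an $(\eps a(m),(1+2\eps)a(m))$-descent on $[0,Tm]$ with
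probability at least $e^{-\kappa T}$. Apply Lemma \ref{glue} to $N$ independent
blocks.
\end{proof}

\subsection{The constant in the completely asymmetric case}
This subsection is used only for the last sentence of Theorem \ref{main}. Let
$1<\alpha\le2$, and let $\xi$ be the stable process with no positive jumps such
that $\EE e^{\lambda\xi_t}=e^{t\lambda^\alpha}$. The two cases are
\[
\text{(A)}\quad\St=\xi,\qquad\qquad\text{(B)}\quad\St=-\xi.
\]
Put $L=-\underline\St$ and $Y=\St+L$. Then $\St^\#_t=\overline Y_t$, and $L$ grows
only when $Y=0$. Let $\tau_r=\inf\{t:Y_t>r\}$.

For $\beta>0$ set $I_\beta(x)=x^{\beta-1}\mathbf 1_{\{x>0\}}/\Gamma(\beta)$, and
let $I_0$ be the Dirac mass at $0$, so that $I_\beta*I_\gamma=I_{\beta+\gamma}$.
Let $\cC$ be the space of $C^\infty$ functions on $\R$ that vanish on
$(-\infty,0]$. The generator of $\xi$ acts on $g\in\cC$ by
$\cL g=I_{2-\alpha}*g''$. This is clear for $\alpha=2$. For $\alpha<2$ it follows
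by integrating twice by parts in
\[
\cL g(x)=\int_0^\infty\big(g(x-u)-g(x)+ug'(x)\big)
\frac{du}{\Gamma(-\alpha)\,u^{1+\alpha}}.
\]
Define
\[
W=\sum_{n\ge1}(-1)^{n-1}I_{\alpha n},\qquad F(x)=1-\int_0^xW(y)\,dy.
\]
The function $W$ is continuous, vanishes on $(-\infty,0]$ and is smooth on
$(0,\infty)$. Termwise, $I_{2-\alpha}*W=I_2-I_2*W$. Since $I_2*\phi''=\phi$ for
$\phi\in\cC$, we get
\begin{equation}\label{eigen}
\cL(W*\phi)+W*\phi=\phi\qquad(\phi\in\cC).
\end{equation}
For $x>0$ we have $F(x)=E_\alpha(-x^\alpha)$ and $W=-F'$, so
\[
W'(x)=\alpha x^{\alpha-2}\big(\alpha yE_\alpha''(y)+(\alpha-1)E_\alpha'(y)\big),
\qquad y=-x^\alpha.
\]
Both $F$ and $W'$ are positive just to the right of $0$. Let $x_0\in(0,\infty]$
be the first positive zero of $F$ in case (A), and of $W'$ in case (B), with
$x_0=\infty$ if there is none. In view of these formulas, the last sentence of
Theorem \ref{main} amounts to the following.

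\begin{prop}\label{value}
In both cases, $x_0$ is finite and $K^\#=x_0^\alpha$.
\end{prop}

For a finite $x\in(0,x_0]$ and $y\ge0$, set
\[
\Phi(y)=F(y\wedge x)\ \text{ in case (A)},\qquad
\Phi(y)=W(x-y)\ \text{ in case (B)}.
\]
Then $\Phi$ is continuous, bounded, non-negative, and positive on $[0,x)$. If
$x=x_0$, it vanishes on $[x_0,\infty)$.

\begin{lemm}\label{mart}
Let $0<r<x$, $t>0$ and $\tau=t\wedge\tau_r$. Then
$\EE\big(e^\tau\Phi(Y_\tau)\big)\le\Phi(0)$, with equality if $x=x_0$.
\end{lemm}

\begin{proof}
(A) Take a non-decreasing $\phi\in\cC$ equal to $1$ on $[\delta,\infty)$, and let
$g=1-W*\phi$. By \eqref{eigen}, $\cL g+g=1-\phi$. We have
$Y_s=(Y_{s-}+\Delta\xi_s)^+$ and $g$ is constant on $(-\infty,0]$, so
$g(Y_s)=g(Y_{s-}+\Delta\xi_s)$. Also $g'(0)=0$. Thus neither the jumps nor the
continuous part of $L$ contribute to It\^o's formula for $e^sg(Y_s)$. Since $Y$
has no positive jumps, it stays in $[0,r]$ up to time $\tau$. The local
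martingale in It\^o's formula is therefore bounded up to $\tau$, and
\[
\EE\big(e^\tau g(Y_\tau)\big)=1+\EE\int_0^\tau e^s\big(1-\phi(Y_s)\big)\,ds.
\]
By time reversal $Y_s$ has the law of $\overline\St_s$, so $Y_s>0$ a.s.\ by
\eqref{reg}. As $\delta\to0$, the last term thus tends to $0$, and $g\to F$
uniformly on $[0,r]$. Hence $\EE\big(e^\tau F(Y_\tau)\big)=1$.

(B) Take a probability density $\phi\in\cC$ supported in $[0,\delta]$, where
$\delta<x-r$, and let $g=W*\phi$. By \eqref{eigen}, $(\cL g+g)(x-Y_s)=0$ for
$s<\tau$. Here $x-Y=x+\xi-L$ and $L=\overline\xi$ is continuous. By It\^o's
formula,
\[
e^sg(x-Y_s)+g'(x)\int_0^se^u\,dL_u,
\]
stopped at $\tau$, is a local martingale. It is dominated by a constant times
$1+L_t$, which is integrable by Doob's inequality for $e^\xi$. So it is a
martingale. As $\delta\to0$, we have $g\to W$ uniformly on $(-\infty,x]$ and
$g'(x)\to W'(x)$. Therefore
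\[
\EE\big(e^\tau W(x-Y_\tau)\big)=W(x)-W'(x)\,\EE\int_0^\tau e^s\,dL_s.
\]
Finally, $W'(x)\ge0$, with equality if $x=x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{value}]
On the event $\{\St^\#_t\le r\}$ we have $\tau=t$ and $Y_\tau\le r$. On its
complement, $Y_\tau\ge r$. By scaling, this event has probability
$p(t/r^\alpha)$. Lemma \ref{mart} gives
\[
e^t\,p(t/r^\alpha)\min_{[0,r]}\Phi\le\Phi(0)\qquad\text{for all }t>0,
\]
so $K^\#\ge r^\alpha$. As $r<x_0$ is arbitrary, $x_0^\alpha\le K^\#<\infty$. We
may now take $x=x_0$, and the equality in the lemma gives
\[
e^{-t}\Phi(0)\le p(t/x_0^\alpha)\max\Phi+\sup_{[r,\infty)}\Phi.
\]
The last term tends to $0$ as $r\uparrow x_0$. Thus $p(t/x_0^\alpha)$ is at least
a positive constant times $e^{-t}$, and $K^\#\le x_0^\alpha$.
\end{proof}

\section{Hitting times of $X$}\label{s3}

In this section the potential is fixed. Let $\sigma(n)=\inf\{t:X_t=n\}$, and
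define for $x\in\R$
\[
\A(x)=\int_0^xe^{\V_z}\,dz,\qquad
h(x)=2\int_0^x\!\!\int_0^ze^{\V_z-\V_y}\,dy\,dz.
\]
The function $h$ is non-negative, decreasing on $\R_-$ and increasing on $\R_+$.
By the construction of $X$ from its scale and speed \cite{IM}, the process
$\A(X)$ is a continuous local martingale under $P_\V$, with bracket
$\int_0^te^{2\V_{X_s}}ds$. The function $H=h\circ\A^{-1}$ is $C^1$ and piecewise
quadratic, with $H''(\A(x))=2e^{-2\V_x}$ for $x\notin\Z$. By the It\^o--Tanaka
formula, $h(X_t)-t$ is also a local martingale.

\begin{prop}\label{hit}
For all integers $m,n\ge1$ and all $t>0$,
\begin{align}
P_\V\big(\sigma(n+1)\le t\big)&\le t\,e^{-\V^\#_n},\label{slow}\\
P_\V\big(\sigma(n)>t\big)&\le
\frac{n^2e^{\V^\#_n}+(m+1)^2e^{2\V^*_{-m}}}{t}
+n\,e^{\overline\V_n-\overline\V_{-m}}.\label{fast}
\end{align}
\end{prop}

\begin{proof}
Since $h\ge0$, optional stopping at $t\wedge\sigma(n+1)$ and Fatou's lemma give
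\[
h(n+1)\,P_\V\big(\sigma(n+1)\le t\big)\le t.
\]
Choose integers $0\le i\le j\le n$ with $\V_j-\V_i=\V^\#_n$. The part of
$[i,i+1)\times[j,j+1)$ where $y<z$ has area at least $1/2$. Hence
$h(n+1)\ge e^{\V^\#_n}$, which proves \eqref{slow}.

Let $\zeta$ be the exit time of $X$ from $(-m-1,n)$. Optional stopping of
$h(X_t)-t$ shows that the mean of $\zeta$ is at most
\[
h(n)+h(-m-1)\le n^2e^{\V^\#_n}+(m+1)^2e^{2\V^*_{-m}}.
\]
Optional stopping of $\A(X)$ gives
\[
P_\V(X_\zeta=-m-1)=\frac{\A(n)}{\A(n)+|\A(-m-1)|}
\le n\,e^{\overline\V_n-\overline\V_{-m}}.
\]
If $\sigma(n)>t$, then $\zeta>t$ or $X_\zeta=-m-1$. So \eqref{fast} follows from
Markov's inequality.
\end{proof}

\section{Proof of the main theorem}\label{s4}

The assertions about $K^\#$ were proved in Section \ref{s2}. Put
\[
f(t)=a^{-1}(\log t)\log\log\log t,\qquad
\Lambda=\limsup_{t\to\infty}\frac{X_t}{f(t)}.
\]
The function $f$ is increasing for large $t$. By regular variation, for each
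$c>0$,
\begin{equation}\label{rv}
f\big(e^{c\,a(m)}\big)\sim c^\alpha\, m\log\log m\qquad(m\to\infty).
\end{equation}

\subsection{The upper bound}
Fix $0<\kappa<K^\#$ and $\eps\in(0,1)$, and take $T$ from Proposition
\ref{small}(i). Set
\[
m_k=\lfloor(1+\eps)^k\rfloor,\qquad
n_k=\Big\lceil\frac{(1+\eps)\log k}{\kappa T}\Big\rceil Tm_k,\qquad
t_k=e^{(1-\eps)a(m_k)}.
\]
By that proposition and \eqref{slow}, for large $k$,
\[
\PP\big(\sigma(n_k+1)\le t_k\big)
\le\PP\big(\V^\#_{n_k}\le a(m_k)\big)+t_ke^{-a(m_k)}
\le k^{-1-\eps}+e^{-\eps a(m_k)}.
\]
This is summable. So almost surely, for all large $k$, we have $X_t\le n_k+1$
on $[t_{k-1},t_k]$. Since $\log\log m_k\sim\log k$, \eqref{rv} gives
\[
\Lambda\le\lim_{k\to\infty}\frac{n_k+1}{f(t_{k-1})}
=\frac{(1+\eps)^2}{\kappa(1-\eps)^\alpha}\qquad\text{a.s.}
\]
Letting $\eps\downarrow0$ and $\kappa\uparrow K^\#$, we obtain
$\Lambda\le1/K^\#$ a.s.

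\subsection{The lower bound}
Fix $\kappa>K^\#$ and $\eps\in(0,1)$, and take $T$ from Proposition
\ref{small}(ii). This time set
\[
m_k=k^{2k},\qquad b_k=a(m_k),\qquad
n_k=\sum_{j=1}^k\Big\lfloor\frac{\log j}{\kappa T}\Big\rfloor Tm_j,\qquad
t_k=e^{(1+6\eps)b_k}.
\]
Then $n_{k-1}\le m_k(\log k)/(\kappa k)=o(m_k)$ and $n_k\sim m_k(\log k)/\kappa$.
Again $\log\log m_k\sim\log k$, so by \eqref{rv},
\begin{equation}\label{ratio}
\lim_{k\to\infty}\frac{n_k}{f(t_k)}=\frac1{\kappa(1+6\eps)^\alpha}.
\end{equation}
For large $k$, let $l_k=\lfloor\eps^{\alpha/2}m_k\rfloor$ and consider the events
\begin{align*}
\cE_k&=\big\{\V\text{ is an }(\eps b_k,(1+3\eps)b_k)\text{-descent on }
[n_{k-1},n_k]\big\},\\
\cF_k&=\big\{\V^*_{n_{k-1}}\le\eps b_k,\quad
\overline\V_{-l_k}>3\eps b_k,\quad \V^*_{-l_k}<b_k/2\big\}.
\end{align*}
The events $\cE_k$ are independent, and $\PP(\cE_k)\ge1/k$ for large $k$ by
Proposition \ref{small}(ii). So almost surely infinitely many of them occur.

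The variables $\V^*_{n_{k-1}}/a(n_{k-1})$ are tight and $a(n_{k-1})=o(b_k)$, so
the first condition in $\cF_k$ holds with probability tending to $1$. The other
two conditions are open. By Section \ref{s21} and scaling,
\[
\liminf_{k\to\infty}\PP(\cF_k)\ge\theta(\eps):=
\PP\Big(\underline\St_1<-3\sqrt\eps,\ \ \St^*_1<\frac1{2\sqrt\eps}\Big).
\]
By \eqref{reg}, $\theta(\eps)\to1$ as $\eps\to0$.

On $\cE_k\cap\cF_k$ we have $\overline\V_{n_k}\le2\eps b_k$ and
$\V^\#_{n_k}\le(1+5\eps)b_k$. On this event, \eqref{fast} with $n=n_k$ and
$m=l_k$ gives
\[
P_\V\big(\sigma(n_k)>t_k\big)\le
\delta_k:=\big(n_k^2+(l_k+1)^2+n_k\big)e^{-\eps b_k}.
\]
Here $\delta_k\to0$, because $b_k$ grows at least like a positive power of $m_k$.

We now decompose according to the last good block. For large $i$ and
$i\le k\le j$, let
$\cE_{k,j}=\cE_k\setminus(\cE_{k+1}\cup\dots\cup\cE_j)$. For fixed $j$ these
events are disjoint. The event $\cE_{k,j}$ depends only on the increments of
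$\V$ to the right of $n_{k-1}$, so it is independent of $\cF_k$. Therefore
\begin{align*}
\PP\big(\sigma(n_k)\le t_k\text{ for some }k\ge i\big)
&\ge\sum_{k=i}^j\PP\big(\cE_{k,j}\cap\cF_k\cap\{\sigma(n_k)\le t_k\}\big)\\
&\ge\sum_{k=i}^j(1-\delta_k)\,\PP(\cF_k)\,\PP(\cE_{k,j})\\
&\ge\PP(\cE_i\cup\dots\cup\cE_j)\,\inf_{k\ge i}(1-\delta_k)\PP(\cF_k).
\end{align*}
Letting $j\to\infty$ and then $i\to\infty$, we find
\[
\PP\big(\sigma(n_k)\le t_k\text{ i.o.}\big)\ge\theta(\eps).
\]
At time $\sigma(n_k)$ the diffusion is at $n_k$, and $\sigma(n_k)\to\infty$ by
continuity of $X$. In view of \eqref{ratio},
\[
\PP\Big(\Lambda\ge\frac1{\kappa(1+6\eps)^\alpha}\Big)\ge\theta(\eps).
\]
Letting $\eps\downarrow0$ gives $\Lambda\ge1/\kappa$ a.s. Since $\kappa>K^\#$ is
arbitrary, Theorem \ref{main} is proved. \qed

\section{Comments}\label{s5}

\subsection{The running maxima}
As $f$ eventually increases to infinity, Theorem \ref{main} is unchanged if
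$X_t$ is replaced by $\overline X_t$. The process $-X$ is the diffusion in the
potential $x\mapsto\V_{-x}$, which satisfies Assumption \ref{hyp} with $-\St$ in
place of $\St$. If $\widetilde K^\#$ is the constant attached to $-\St$, it
follows that $\limsup_{t\to\infty}X^*_t/f(t)=1/(K^\#\wedge\widetilde K^\#)$ a.s.

\subsection{The Brownian case}
For $\alpha=2$ we have $F(x)=W'(x)=\cos x$ on $(0,\infty)$, so $K^\#=\pi^2/4$. If
the steps of $\V$ are centered with variance $v\in(0,\infty)$, we may take
$a(m)=\sqrt{vm/2}$, and then
\[
\limsup_{t\to\infty}\frac{X_t}{(\log t)^2\log\log\log t}=\frac{8}{\pi^2v}
\qquad\text{a.s.}
\]
This is the constant of Hu and Shi \cite{HS}. For a functional version of their
law, see Cheliotis and Vir\'ag \cite{CV}.

\subsection{Different laws on the two half-lines}
The law of the potential on $\R_-$ entered only through the bound on
$\PP(\cF_k)$. The same proof therefore applies when $(-\V_{-n})_{n\ge0}$ is any
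independent random walk that satisfies Assumption \ref{hyp} with the same
$a(\cdot)$ and a possibly different stable limit. One simply defines
$\theta(\eps)$ from that limit. This recovers the extension stated in
\cite[Section 5.2]{Singh}.

\end{document}
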